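\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dBL}{\mathrm{d}_{\mathrm{BL}}}
\newcommand{\SL}{\|f\|_{\mathrm{SL}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Large deviations for path-dependent interacting diffusions by synchronous coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
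\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Baldasso, Pereira and Reis for path-dependent mean-field diffusions in random media, under the original hypotheses. We freeze the interaction at an arbitrary measure $\nu$ and drive the resulting independent particles with the noise of the interacting ones. One application of Gronwall's inequality shows that the two empirical measures lie at the same distance from $\nu$, up to a constant factor. Sanov's Theorem then supplies both the bounds and the rate function. The proof needs no change of measure for the particle system and no fixed-point argument on a space of measures. Existence and uniqueness of the McKean-Vlasov law come out as consequences.
\end{abstract}

\section{Introduction}

Mean-field diffusions in random media describe large populations of heterogeneous oscillators or neurons. When signals travel with a delay, the drift of each unit depends on the past of the whole population.

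This paper is about systems of the form
\[
\dd\theta^{i}(t)=f\big(t,\theta^{i},L_N,\omega^{i}\big)\,\dd t+h(\omega^{i})\,\dd B^{i}(t),
\qquad
L_N=\frac1N\sum_{i=1}^N\delta_{(\theta^{i},\,\omega^{i})},
\]
with independent Brownian motions $B^i$ and i.i.d.\ media variables $\omega^i$. The drift $f$ is bounded, and it is Lipschitz in the past of the trajectory $\theta^i$ and in the past of $L_N$. It need not be continuous in $t$ or in $\omega^i$.

Our purpose is to give an elementary proof of two results of Baldasso, Pereira and Reis~\cite{bpr} (see Section~\ref{sec:main}).
\begin{enumerate}
\item The sequence $L_N$ satisfies an annealed large deviation principle with an explicit good rate function $H$.
\item The only minimizer of $H$ is the path-dependent McKean-Vlasov law, and $L_N$ converges to it almost surely.
\end{enumerate}
Both rest on one deterministic inequality. Given any measure $\nu$, replace $L_N$ by $\nu$ in the drift, and keep the initial conditions, media variables and Brownian motions. If $L_N^\nu$ is the empirical measure of the new particles, then
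\begin{equation}\label{eq:intro}
C^{-1}\,\dBL(L_N^\nu,\nu)\le \dBL(L_N,\nu)\le C\,\dBL(L_N^\nu,\nu),
\end{equation}
where $\dBL$ is the bounded-Lipschitz distance and $C$ depends neither on $N$ nor on~$\nu$.

\bigskip

\noindent\textbf{Related works.} Three methods are in use for large deviations of such systems.

The first is a change of measure. Dawson and G\"artner~\cite{dg} freeze the interaction, compare the two systems locally by Girsanov's Theorem, and finish with exponential tightness. Changes of measure are also used for random media by Dai Pra and den Hollander~\cite{dpdh}, for delays by Cabana and Touboul~\cite{ct}, and for singular drifts by Hoeksema, Holding, Maurelli and Tse~\cite{hhmt}. The proof in~\cite{bpr} is of this type. It requires moment bounds for the $N$-particle densities, H\"older's inequality with exponents sent to a limit, and an estimate on how the frozen rate function varies with $\nu$. We keep the frozen systems and the local-to-global scheme of~\cite{dg,bpr}, and replace these three ingredients by~\eqref{eq:intro}.

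The second is the weak convergence method of Budhiraja, Dupuis and Fischer~\cite{bdf}, based on stochastic control. It allows interaction in the diffusion coefficient, which is outside the reach of our argument.

The third, and the simplest we know of, is due to Tanaka~\cite{tanaka}. It was developed by Fischer~\cite{fischer}, by Coghi, Deuschel, Friz and Maurelli~\cite{cdfm} and by Backhoff, Conforti, Gentil and L\'eonard~\cite{bcgl}, and extended by Chaintron~\cite{chaintron} and by Chaintron and Diez~\cite{cd}. One solves the McKean-Vlasov equation for an arbitrary law of the inputs, proves that the solution is continuous in this law, applies the contraction principle to Sanov's Theorem, and converts the contracted rate function into a relative entropy. None of these four steps occurs below. In their place we have~\eqref{eq:intro}, a finite covering and a union bound. Moreover, under the hypotheses of~\cite{bpr}, Tanaka's map need not be weakly continuous: take real media variables and $f=\mathbf 1_{\{\omega>0\}}$. That route would thus need a further step, such as a refinement of the topology on the inputs. The issue does not arise for us, because we only compare particles with identical inputs.

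The coupling itself is the classical one from propagation of chaos, see Sznitman~\cite{sznitman}. The closest predecessors of~\eqref{eq:intro} are due to Bolley, Guillin and Villani~\cite{bgv} and to Bolley~\cite{bolley}. The latter proves the right-hand inequality on path space, in Wasserstein distance, when $\nu$ is the McKean-Vlasov law, and deduces concentration bounds. What we add is that the inequality holds around every $\nu$ and in both directions, and that in this form it yields the exact exponential rate. We are not aware of an earlier proof along these lines.

\bigskip

\noindent\textbf{Proof overview.} The frozen particles are i.i.d., with a law that we call $Q_\nu$. By Sanov's Theorem, $L_N^\nu$ falls in a small ball around $\nu$ with probability about $\exp\{-NI(\nu|Q_\nu)\}$, where $I$ is the relative entropy. A constant factor in the radius is irrelevant as the radius goes to zero, so~\eqref{eq:intro} gives the same estimate for $L_N$. This is the weak large deviation principle. Exponential tightness holds because a bounded drift shifts each trajectory by an element of a fixed compact set. Girsanov's Theorem is used only for a single particle, to write $I(\nu|Q_\nu)$ in the form given in~\cite{bpr}.

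\bigskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} lists the textbook facts we rely on. The model is described in Section~\ref{sec:model} and the results in Section~\ref{sec:main}. Two lemmas are stated in Section~\ref{sec:lemmas} and proved in Sections~\ref{sec:coupling} and~\ref{sec:rate}. Section~\ref{sec:ldp} derives the large deviation principle from them, and Section~\ref{sec:min} treats the minimizer.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a Polish space $S$ with a given metric, $\M_1(S)$ is the space of Borel probability measures on $S$ with the weak topology. This topology is induced by
\[
\dBL(\mu,\nu)=\sup\Big\{\int\phi\,\dd\mu-\int\phi\,\dd\nu\;:\;\|\phi\|_\infty+\|\phi\|_{\mathrm{Lip}}\le1\Big\},
\]
see~\cite[Theorem~11.3.3]{dudley}. Open and closed balls for $\dBL$ are written $B(\nu,\eta)$ and $B[\nu,\eta]$. The relative entropy is $I(\mu|\nu)=\int\log\frac{\dd\mu}{\dd\nu}\,\dd\mu$ if $\mu\ll\nu$, and $I(\mu|\nu)=\infty$ otherwise. It is nonnegative and vanishes only when $\mu=\nu$. It agrees with the variational expression used in~\cite{bpr}, by~\cite[Lemma~6.2.13]{dz}.

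\subsection{Metrics on path space}\label{subsec:metrics}

Fix $\tau,T>0$. For $t\in[0,T]$, let $\sC_{-\tau}^t$ be the space of continuous real functions on $[-\tau,t]$, and put $\|x\|_t=\sup_{-\tau\le s\le t}|x(s)|$. We give $\sC_{-\tau}^t\times\R^d$ the metric $\|x-y\|_t+|\omega-\sigma|$ and abbreviate
\[
E=\sC_{-\tau}^T\times\R^d .
\]
For $\mu,\nu\in\M_1(E)$, let $\dBL^t(\mu,\nu)$ be the bounded-Lipschitz distance between their images in $\sC_{-\tau}^t\times\R^d$ under restriction of the path. Each $\dBL^t$ is a pseudometric. Two properties are immediate from the definition:
\begin{gather}
\dBL^t\le\dBL^T=\dBL,\label{eq:monotone}\\
\dBL^t\Big(\frac1N\sum_{i=1}^N\delta_{(x^i,\omega^i)},\ \frac1N\sum_{i=1}^N\delta_{(y^i,\omega^i)}\Big)\le\max_{i\le N}\|x^i-y^i\|_t.\label{eq:matching}
\end{gather}

\subsection{Large deviation principle}

Random elements $X_N$ of a Polish space $S$ satisfy the large deviation principle (LDP) with rate function $J:S\to[0,\infty]$ if $J$ is lower semicontinuous and
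\[
\liminf_{N\to\infty}\frac1N\log\P(X_N\in\sO)\ge-\inf_{\sO}J,
\qquad
\limsup_{N\to\infty}\frac1N\log\P(X_N\in\sF)\le-\inf_{\sF}J
\]
for all open $\sO$ and closed $\sF$. The choice $\sF=S$ shows that $\inf J=0$. In the weak LDP, the upper bound is required only for compact $\sF$. The function $J$ is good if its sublevel sets are compact. The sequence is exponentially tight if, for each $M$, some compact set $\sK$ has $\limsup_N\frac1N\log\P(X_N\notin\sK)\le-M$.

\begin{theorem}[{\cite[Lemma~1.2.18]{dz}}]\label{t:weak}
For an exponentially tight sequence, the weak LDP implies the LDP, and the rate function is good.
\end{theorem}

\begin{theorem}[{Sanov, \cite[Theorem~6.2.10]{dz}}]\label{t:sanov}
The empirical measures of an i.i.d.\ sequence with law $R\in\M_1(S)$ satisfy the LDP in $\M_1(S)$ with good rate function $I(\,\cdot\,|R)$.
\end{theorem}

These empirical measures also converge to $R$ almost surely~\cite[Theorem~11.4.1]{dudley}.

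\section{The mean-field model and related objects}\label{sec:model}

\subsection{Definition}

Let $\mu_0\in\M_1(\sC_{-\tau}^0)$ and $\mu_{\rm med}\in\M_1(\R^d)$. On one probability space, take initial conditions $\xi^i$ with law $\mu_0$, media variables $\omega^i$ with law $\mu_{\rm med}$ and standard Brownian motions $B^i$, for $i\ge1$, all independent. The coefficients are Borel functions
\[
f:[0,T]\times\sC_{-\tau}^T\times\M_1(E)\times\R^d\to\R,\qquad h:\R^d\to[0,\infty).
\]
In the absence of drift, particle $i$ follows the path
\[
z^i(t)=\xi^i(t\wedge0)+h(\omega^i)B^i(t\vee0),\qquad t\in[-\tau,T].
\]
The pairs $(z^i,\omega^i)$ are i.i.d., and we call their law $P\in\M_1(E)$.

\begin{definition}
The interacting system of size $N$ is the solution of
\begin{equation}\label{eq:system}
\theta^i(t)=z^i(t)+\int_0^{t\vee0}f(s,\theta^i,L_N,\omega^i)\,\dd s,
\qquad
L_N=\frac1N\sum_{j=1}^N\delta_{(\theta^j,\omega^j)},
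\end{equation}
for $t\in[-\tau,T]$ and $1\le i\le N$.
\end{definition}

The probability $\P$ averages over the media too. Thus $\P(L_N\in\cdot\,)$ is the annealed law, denoted by $Q_N(L_N\in\cdot\,)$ in~\cite{bpr}.

\subsection{General assumptions}\label{subsec:assumptions}

The hypotheses are those of~\cite[Subsection~3.2]{bpr}. The drift $f$ is bounded and, for some constant $\SL$ and all values of the arguments,
\begin{equation}\label{eq:lip}
|f(t,x,\mu,\omega)-f(t,y,\nu,\omega)|\le\SL\big(\|x-y\|_t+\dBL^t(\mu,\nu)\big).
\end{equation}
In particular, $f$ is non-anticipating. The function $h$ is bounded and Lipschitz, and $h\ge h_*$ for a constant $h_*>0$.

By~\eqref{eq:matching} and~\eqref{eq:lip}, the integrand in~\eqref{eq:system} is Lipschitz in $(\theta^j)_{j\le N}$ for the seminorm $\max_j\|\cdot\|_s$. Hence the model is well defined: for every realization of the inputs, Picard iteration gives a unique solution. It is a Borel, non-anticipating function of the inputs, so it is the strong solution considered in~\cite{bpr}.

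\subsection{The decoupling family and the McKean-Vlasov law}

For $\nu\in\M_1(E)$, let $\psi^{i,\nu}$ be the unique solution of
\begin{equation}\label{eq:frozen}
\psi^{i,\nu}(t)=z^i(t)+\int_0^{t\vee0}f(s,\psi^{i,\nu},\nu,\omega^i)\,\dd s,
\end{equation}
with the same $z^i$ and $\omega^i$ as in~\eqref{eq:system}, and set
\[
L_N^\nu=\frac1N\sum_{i=1}^N\delta_{(\psi^{i,\nu},\omega^i)}.
\]
The path $\psi^{i,\nu}$ is a fixed Borel function of $(z^i,\omega^i)$, so the pairs $(\psi^{i,\nu},\omega^i)$ are i.i.d. Their law is denoted by $Q_\nu$. We write $Q_\nu^\omega$ for the law of the solution of~\eqref{eq:frozen} when the media variable is set equal to $\omega$.

\begin{definition}
An annealed McKean-Vlasov law is a measure $\nu\in\M_1(E)$ with $Q_\nu=\nu$.
\end{definition}

\subsection{The rate function}

For $\nu\in\M_1(E)$, the It\^o integral defines, for $P$-almost every $(x,\omega)$,
\[
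D^{\nu}(x,\omega)=\frac1{h(\omega)^2}\int_0^Tf(t,x,\nu,\omega)\,\dd x(t)-\frac1{2h(\omega)^2}\int_0^Tf(t,x,\nu,\omega)^2\,\dd t .
\]
Following~\cite{bpr}, put
\begin{equation}\label{eq:H}
H_\nu(\mu)=
\begin{cases}
I(\mu|P)-\displaystyle\int D^\nu\,\dd\mu,&\text{if }I(\mu|P)<\infty,\\
\infty,&\text{otherwise,}
\end{cases}
\qquad H(\mu)=H_\mu(\mu).
\end{equation}
The existence of the integral is part of Lemma~\ref{l:rate}.

\section{Statement of main results}\label{sec:main}

The assumptions of Subsection~\ref{subsec:assumptions} are in force from now on. The first statement is the main theorem of~\cite{bpr}, Theorem~4.1 there.

\begin{theorem}[Proof in Section~\ref{sec:ldp}]\label{t:ldp}
The sequence $(L_N)_{N\ge1}$ satisfies the LDP in $\M_1(E)$ with the good rate function
\[
H(\mu)=H_\mu(\mu)=I(\mu|Q_\mu).
\]
\end{theorem}

We also recover the accompanying description of the typical behavior.

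\begin{theorem}[Proof in Section~\ref{sec:min}]\label{t:min}
There is exactly one annealed McKean-Vlasov law $\nu^*$, and it is the only minimizer of $H$. Its conditional laws $\nu^{*,\omega}=Q^\omega_{\nu^*}$ solve the McKean-Vlasov PDE in the weak sense: for $\phi\in C_b^2(\R)$ and $t\in[0,T]$,
\begin{multline}\label{eq:pde}
\int\big[\phi(x(t))-\phi(x(0))\big]\,\nu^{*,\omega}(\dd x)\\
=\int_0^t\!\!\int\Big[f(s,x,\nu^*,\omega)\phi'(x(s))+\frac{h(\omega)^2}2\phi''(x(s))\Big]\nu^{*,\omega}(\dd x)\,\dd s .
\end{multline}
\end{theorem}

\begin{corollary}[Strong law of large numbers, proof in Section~\ref{sec:min}]\label{c:lln}
Under any coupling of the systems of different sizes, $L_N\to\nu^*$ weakly, almost surely.
\end{corollary}

\section{Fundamental Lemmas}\label{sec:lemmas}

The first lemma is the only estimate on the interaction that we need.

\begin{lemma}[Coupling Lemma]\label{l:coupling}
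Let $C=\exp\{2T\SL\}$. For every $\nu\in\M_1(E)$, every $N$ and every realization of the inputs,
\[
C^{-1}\,\dBL(L_N^\nu,\nu)\le\dBL(L_N,\nu)\le C\,\dBL(L_N^\nu,\nu).
\]
\end{lemma}

The second concerns one particle and shows that the two expressions for $H$ agree. It is contained in~\cite[Lemma~5.1]{bpr}. We prove it in full, by a condensed form of the same standard argument.

\begin{lemma}[Rate-function Lemma]\label{l:rate}
Let $\mu,\nu\in\M_1(E)$. If $I(\mu|P)<\infty$, then $D^\nu$ is $\mu$-integrable. In all cases, $H_\nu(\mu)=I(\mu|Q_\nu)$.
\end{lemma}

\section{Coupling Lemma}\label{sec:coupling}

\begin{proof}[Proof of Lemma~\ref{l:coupling}]
Set
\[
r=\min\big\{\dBL(L_N,\nu),\,\dBL(L_N^\nu,\nu)\big\},\qquad u(t)=\max_{i\le N}\|\theta^i-\psi^{i,\nu}\|_t .
\]
By~\eqref{eq:monotone}, one of the numbers $\dBL^t(L_N,\nu)$ and $\dBL^t(L_N^\nu,\nu)$ is at most $r$. By~\eqref{eq:matching} and the triangle inequality, they differ by at most $u(t)$. Therefore
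\begin{equation}\label{eq:both}
\max\big\{\dBL^t(L_N,\nu),\,\dBL^t(L_N^\nu,\nu)\big\}\le r+u(t),\qquad t\in[0,T].
\end{equation}
Subtract~\eqref{eq:frozen} from~\eqref{eq:system}. The paths $z^i$ cancel, and~\eqref{eq:lip} and~\eqref{eq:both} give
\[
u(t)\le\SL\int_0^t\big(u(s)+r+u(s)\big)\,\dd s\le2\SL\int_0^t\big(r+u(s)\big)\,\dd s .
\]
Gronwall's inequality for the continuous function $r+u$ yields $r+u(T)\le Cr$. By~\eqref{eq:both} at $t=T$, the larger of the two distances is at most $C$ times the smaller.
\end{proof}

\section{Rate-function Lemma}\label{sec:rate}

We use Girsanov's Theorem in the following form~\cite[Theorem~3.5.1 and Corollary~3.5.13]{ks}. Let $W$ be a $(\sG_t)$-Brownian motion under $P$, let $b$ be bounded and progressively measurable, and let
\[
\sE(b)=\exp\Big\{\int_0^Tb\,\dd W-\frac12\int_0^Tb^2\,\dd t\Big\}.
\]
Then $\sE(b)\,P$ is a probability measure, it agrees with $P$ on $\sG_0$, and under it $W-\int_0^\cdot b\,\dd t$ is a $(\sG_t)$-Brownian motion.

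\begin{proof}[Proof of Lemma~\ref{l:rate}]
On $(E,P)$, let $\sG_t$ be generated by $\omega$ and the path $x$ up to time $t$. Take $W(t)=(x(t)-x(0))/h(\omega)$ and $b(t)=f(t,x,\nu,\omega)/h(\omega)$, so that $e^{D^\nu}=\sE(b)$. Under $e^{D^\nu}P$, the pair $(x,\omega)$ solves~\eqref{eq:frozen} with inputs of the prescribed law. Hence $\dd Q_\nu/\dd P=e^{D^\nu}$, and $Q_\nu$ is equivalent to $P$.

For each $\alpha\in\R$, the function
\[
e^{\alpha D^\nu}=\sE(\alpha b)\exp\Big\{\frac{\alpha^2-\alpha}2\int_0^Tb^2\,\dd t\Big\}
\]
is $P$-integrable, since $b$ is bounded. So $e^{|D^\nu|}$ is integrable under both $P$ and $Q_\nu$.

If $I(\mu|P)=I(\mu|Q_\nu)=\infty$, there is nothing to prove. Otherwise, choose $R\in\{P,Q_\nu\}$ with $I(\mu|R)<\infty$ and let $g=\dd\mu/\dd R$. Young's inequality $g|D^\nu|\le g\log g-g+e^{|D^\nu|}$ shows that $D^\nu\in L^1(\mu)$. In the $\mu$-almost sure identity
\[
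\log\frac{\dd\mu}{\dd Q_\nu}=\log\frac{\dd\mu}{\dd P}-D^\nu,
\]
two of the three terms are then $\mu$-integrable, and hence so is the third. Integration against $\mu$ gives $I(\mu|Q_\nu)=H_\nu(\mu)$.
\end{proof}

\section{Exponential tightness and weak LDP}\label{sec:ldp}

We now prove Theorem~\ref{t:ldp}. By Lemma~\ref{l:rate}, $H(\nu)=I(\nu|Q_\nu)$ for all $\nu$, and we use $H$ only in this form. By Theorem~\ref{t:weak}, what has to be checked is the weak LDP and exponential tightness. The constant $C$ is that of Lemma~\ref{l:coupling}.

\subsection{Lower bound for open sets}

Let $\sO$ be open and $\nu\in\sO$, and choose $\eta>0$ with $B(\nu,C\eta)\subset\sO$. By Lemma~\ref{l:coupling}, $L_N^\nu\in B(\nu,\eta)$ implies $L_N\in\sO$. Sanov's lower bound for $L_N^\nu$ gives
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\frac1N\log\P(L_N\in\sO)\ge-\inf_{\mu\in B(\nu,\eta)}I(\mu|Q_\nu)\ge-H(\nu).
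\end{equation}
Since $\nu\in\sO$ is arbitrary, this is the lower bound.

\subsection{Upper bound for compact sets}

Let $\nu\in\M_1(E)$ and let $a<H(\nu)=I(\nu|Q_\nu)$ be real. As $I(\,\cdot\,|Q_\nu)$ is lower semicontinuous, it exceeds $a$ on $B[\nu,C\eta]$ for some $\eta=\eta(\nu,a)>0$. By Lemma~\ref{l:coupling}, $L_N\in B(\nu,\eta)$ implies $L_N^\nu\in B[\nu,C\eta]$. Sanov's upper bound gives
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\frac1N\log\P\big(L_N\in B(\nu,\eta)\big)\le-a .
\end{equation}
If $\sK$ is compact and $a<\inf_\sK H$, finitely many of these balls cover $\sK$. Thus $\limsup_N\frac1N\log\P(L_N\in\sK)\le-a$, and we let $a$ increase to $\inf_\sK H$.

Comparing~\eqref{eq:upper} with the lower bound for the open set $B(\nu,\eta)$ shows that $H\ge a$ on this ball. So $H$ is lower semicontinuous, and the weak LDP is proved.

\subsection{Exponential tightness}

The usual argument for independent samples (cf.~\cite[Lemma~6.2.6]{dz}) applies once the compact sets are enlarged. Let $G$ be the set of $\|f\|_\infty$-Lipschitz paths that vanish on $[-\tau,0]$. It is compact by the Arzel\`a-Ascoli Theorem, and $\theta^i-z^i\in G$ by~\eqref{eq:system}. For $k\ge1$, choose a compact $A_k\subset E$ with $P(A_k^c)\le2^{-k^2}$, and define the compact set
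\[
K_k=\{(x+g,\omega):(x,\omega)\in A_k,\ g\in G\}.
\]
If $L_N(K_k^c)>1/k$, then more than $N/k$ of the independent pairs $(z^i,\omega^i)$, $i\le N$, lie outside $A_k$. A union bound over the possible sets of indices gives
\[
\P\big(L_N(K_k^c)>1/k\big)\le2^N\big(2^{-k^2}\big)^{N/k}=2^{-(k-1)N}.
\]
The set $\sK_m=\{\mu:\mu(K_k^c)\le1/k\text{ for all }k>m\}$ is closed and tight, hence compact by Prokhorov's Theorem, and
\[
\P(L_N\notin\sK_m)\le\sum_{k>m}2^{-(k-1)N}\le2^{1-mN}.
\]
As $m$ is arbitrary, $(L_N)$ is exponentially tight. Theorem~\ref{t:ldp} follows.\qed

\begin{remark}
The Brownian nature of the noise and the assumptions on $h$ entered only through Lemma~\ref{l:rate}. The LDP with good rate function $I(\mu|Q_\mu)$ therefore holds for any i.i.d.\ inputs $(z^i,\omega^i)$ in $E$, including degenerate noise. Tanaka's method has the same feature~\cite{cdfm}.
\end{remark}

\begin{remark}
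Of the pseudometrics $\dBL^t$ we used only~\eqref{eq:monotone}, \eqref{eq:matching} and the fact that $\dBL^T$ induces the weak topology. Other metrics on path space, as contemplated in~\cite[Remark~2.2]{bpr}, are covered as long as they preserve these three properties. This is so for the one that~\cite{bpr} takes from~\cite{ct} to treat the delayed Kuramoto model. In that metric, the squared distance between $(x,\omega)$ and $(y,\sigma)$ is
\[
|\omega-\sigma|^2+\sup\big\{|x(s)-y(s')|^2:\ s,s'\in[-\tau,t],\ |s-s'|\le K|\omega-\sigma|\big\}
\]
for a constant $K$. The distance is nondecreasing in $t$ and equals $\|x-y\|_t$ when $\omega=\sigma$. It induces the product topology because each path is uniformly continuous.
\end{remark}

\section{The minimizer of $H$}\label{sec:min}

It remains to prove Theorem~\ref{t:min} and Corollary~\ref{c:lln}.

\subsection{Existence and uniqueness}

By Theorem~\ref{t:ldp}, $H$ is good and $\inf H=0$, so $H$ vanishes somewhere. Since $H(\nu)=I(\nu|Q_\nu)$, its zeros are exactly the annealed McKean-Vlasov laws.

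Let $\nu$ be such a law. Then $L_N^\nu$ is the empirical measure of an i.i.d.\ sample from $\nu$, so $\dBL(L_N^\nu,\nu)\to0$ almost surely. By Lemma~\ref{l:coupling}, $L_N\to\nu$ almost surely. The sequence $L_N$ does not depend on $\nu$, so there is only one such law, which we call $\nu^*$.

For $\eta>0$, the good rate function $H$ has no zero on the closed set $B(\nu^*,\eta)^c$, so its infimum there is positive. By the upper bound, $\sum_N\P(\dBL(L_N,\nu^*)\ge\eta)<\infty$. This sum involves only the law of each $L_N$, and the Borel-Cantelli Lemma gives Corollary~\ref{c:lln}.

\subsection{Solving the PDE}

The measure $\nu^{*,\omega}=Q^\omega_{\nu^*}$ is the law of a process $\psi$ that satisfies
\[
\dd\psi(t)=f(t,\psi,\nu^*,\omega)\,\dd t+h(\omega)\,\dd B(t),\qquad t\in[0,T].
\]
Apply It\^o's Formula to $\phi(\psi(t))$. The stochastic integral has the bounded integrand $h(\omega)\phi'(\psi(s))$, so its mean is zero. Taking expectations gives~\eqref{eq:pde} and completes the proof of Theorem~\ref{t:min}.\qed

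\end{document}
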